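\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\CC{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Y{\mathcal{Y}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\newcommand\slr{{\rm SL}(2,\R)}
\newcommand\psl{{\rm PSL}(2,\R)}
\newcommand\so{{\rm SO}(2)}
\newcommand\Gt{\widetilde{G}}

\begin{document}

\title[A short proof of Palesi's theorem]
{A short proof of Palesi's theorem on representations of non-orientable surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a closed non-orientable surface. Palesi proved that $\Hom(\pi_1(M),\psl)$ has two connected components, separated by an obstruction class. We deduce this from a single inequality between $2\times 2$ determinants, which allows one to deform any representation into the group of rotations. We also give an elementary proof of his theorem for surfaces with boundary, and we show that in the closed case each component retracts by deformation onto a torus.
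\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $M$ be a closed surface and $G$ a connected Lie group. A representation of $\pi_1(M)$ into $G$ need not lift to the universal cover of $G$, and the failure is measured by a locally constant map
$$o_2 : \Hom(\pi_1(M),G) \longrightarrow H^2(M,\pi_1(G)).$$
To count the components of the representation space, one asks which fibers of $o_2$ are non-empty, and whether they are connected.

For complex semisimple groups and orientable surfaces the answer is due to Li \cite{li}; compact groups, with non-orientable surfaces allowed, were treated by Ho and Liu \cite{ho-liu}. For $G=\psl$ and $M$ orientable of genus $g\geq 2$, the invariant is the Euler class, and Goldman \cite{goldman} showed that it has $4g-3$ non-empty fibers, all connected. When $G=\psl$ and $M$ is non-orientable, the invariant lies in $\Z/2\Z$. The following theorem was proved by Palesi \cite{palesi}, who states it for $k\geq 3$.

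\begin{thm}\label{thm:closed}
For a closed non-orientable surface $M$ of any genus $k\geq 1$, both fibers of
$$o_2 : \Hom(\pi_1(M),\psl)\longrightarrow \Z/2\Z$$
are non-empty and path-connected. They are therefore the two connected components of $\Hom(\pi_1(M),\psl)$.
\end{thm}

Palesi removes one or two M\"obius strips from $M$, applies Goldman's classification to the remaining orientable surface, and builds paths which change the relative Euler class by two. This requires pair-of-pants decompositions and several path-lifting results. Related methods were later applied to ${\rm PGL}(2,\R)$ in \cite{palesi-pgl} and to ${\rm Isom}(\mathbb{H}^3)$ by Dur\'an Batalla \cite{duran}; see \cite{survey} for a recent survey. We know of no other proof of Theorem \ref{thm:closed} in the literature.

Our aim is to give a direct proof, with no decomposition of the surface, no induction on the genus, and no appeal to the orientable case. A representation is a solution of $A_1^2\cdots A_k^2=\pm I$, and we regard the partial products $A_1^2\cdots A_j^2$ as the vertices of a polygonal line from $I$ to $\pm I$ in $\slr$. We move all the vertices at once by a contraction of $\slr$ onto $\so$. The endpoints stay fixed, so the only thing to check is that the quotient of two consecutive vertices remains a square. This is a one-line computation (Lemma \ref{lem:key}). We arrive at a representation by rotations, and these form two tori.

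The ingredients are classical. The description of the square map in Section \ref{section:square} is also the starting point of \cite{palesi}; we include its short proof. Reading a product relation as a polygon in the group is a standard device (see \cite{treloar} for ${\rm SU}(2)$), and so is the use of the determinant as a quadratic form on matrices, which makes $\slr$ a model of anti-de Sitter space \cite{mess}. The contraction is the usual one, obtained by scaling the Beltrami coefficient of a linear map. What we add is the observation that it preserves the relation ``$X^{-1}Y$ is a square''.

The plan is the following.

Sections \ref{section:square} and \ref{section:obs} recall square roots and the class $o_2$. The proof of Theorem \ref{thm:closed} consists of Sections \ref{sub:rot} and \ref{sub:closed}. The remaining subsections give two complements, on which that proof does not depend. The first is Palesi's extension to surfaces with boundary (Theorem \ref{thm:open}), which we obtain from a second contraction. The second is the homotopy type of the two components (Theorem \ref{thm:retract}).

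\section{Square roots}\label{section:square}

\subsection{Notation}
From now on $G=\psl$. We identify $\R^2$ with $\CC$, and write $(a,b)$ for the real $2\times2$ matrix of the map $w\mapsto aw+b\bar w$, where $a,b\in\CC$. These are linear coordinates on the space of all real $2\times 2$ matrices, and
$$\det(a,b)=|a|^2-|b|^2 .$$
The group $\so$ consists of the matrices $(a,0)$ with $|a|=1$. We denote by $T$ its image in $G$. For $X,Y\in\slr$ and $\alpha,\beta\in\R$, expanding $\det(\alpha I+\beta X^{-1}Y)$ gives
\begin{equation}\label{eq:det}
\det(\alpha X+\beta Y)=(\alpha-\beta)^2+\alpha\beta\left(2+\tr(X^{-1}Y)\right).
\end{equation}

\subsection{Inverting the square map}
The two matrices representing an element $A\in G$ have the same square. We always regard $A^2$ as this element of $\slr$. We call $A$ a {\it half-turn} if its trace is zero.

\begin{lemma}\label{lem:square}
\
\begin{enumerate}[(i)]
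\item The half-turns have square $-I$. They form a path-connected set which meets $T$.
\item The map $A\mapsto A^2$ is a homeomorphism from the complement of the half-turns in $G$ onto $\{K\in\slr \mid \tr K>-2\}$. Its inverse is
$$\sqrt{K}=\pm\frac{K+I}{\sqrt{2+\tr K}},$$
and $\sqrt K\in T$ if $K\in\so$.
\item The map $A\mapsto A^2$ is a homeomorphism from $T$ onto $\so$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the Cayley--Hamilton theorem, $A^2+I=(\tr A)A$. Thus half-turns have square $-I$. They are the rotations of angle $\pi$ of the hyperbolic plane, so they form one conjugacy class of the connected group $G$, that of $\pm(i,0)$. If $\tr A\neq0$, the same identity gives $2+\tr A^2=(\tr A)^2>0$ and $\sqrt{A^2}=A$. Conversely, if $\tr K>-2$, then $\det(K+I)=2+\tr K$ and $(K+I)^2=(2+\tr K)K$, so $\sqrt K$ belongs to $G$ and has square $K$. The assertions about $T$ are clear.
\end{proof}

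\section{The obstruction class}\label{section:obs}

\subsection{Closed surfaces}
Let $M$ be closed and non-orientable of genus $k$. By the standard presentation of $\pi_1(M)$, a representation $\phi$ into $G$ is a tuple $(A_1,\dots,A_k)\in G^k$ such that, in $\slr$,
\begin{equation}\label{eq:closed}
A_1^2\cdots A_k^2=\epsilon I, \qquad \epsilon=\pm1 .
\end{equation}
Let $z$ generate the center of the universal cover $\Gt$. If we lift the $A_j$ to $\Gt$, the product of their squares is a power of $z$, and $o_2(\phi)$ is by definition the exponent modulo $2$. Since $z$ projects to $-I$ in $\slr$, we simply have $\epsilon=(-1)^{o_2(\phi)}$. This sign is continuous, so the fibers of $o_2$ are open and closed.

\subsection{Surfaces with boundary}
Suppose now that $M$ has genus $k\geq1$ and $m$ boundary components, so that $\chi(M)=2-k-m$. As in \cite{goldman,palesi}, let $W(M)$ be the space of representations sending every boundary curve to a hyperbolic element. A hyperbolic element of $G$ is represented by a unique matrix of trace greater than $2$. Hence a point $\phi$ of $W(M)$ consists of $A_1,\dots,A_k\in G$ and $C_1,\dots,C_m\in\slr$ with
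\begin{equation}\label{eq:open}
A_1^2\cdots A_k^2\,C_1\cdots C_m=\epsilon I,\qquad \tr C_j>2,\qquad \epsilon=\pm1 .
\end{equation}
The relative class $o_2(\phi)$ is defined as before, using for each boundary element its lift to a one-parameter subgroup of $\Gt$. That lift projects to $C_j$, so again $\epsilon=(-1)^{o_2(\phi)}$.

\begin{thm}[Palesi \cite{palesi}]\label{thm:open}
If $M$ is compact and non-orientable, and $\chi(M)\leq-1$, then both fibers of $o_2:W(M)\to\Z/2\Z$ are non-empty and path-connected.
\end{thm}

We prove this in Section \ref{sub:open}.

\section{Two contractions}\label{section:contraction}

\subsection{Contraction onto the rotations}\label{sub:rot}
For $t\in[0,1]$, consider the linear map $L_t(a,b)=(a,tb)$. It satisfies $\det L_t(Z)\geq\det Z$ for every matrix $Z$. We can therefore define $r_t:\slr\to\slr$ by
$$r_t(X)=\frac{L_t(X)}{\sqrt{\det L_t(X)}} .$$
The map $r_1$ is the identity and $r_0$ takes values in $\so$. Every $r_t$ fixes $\so$ pointwise and satisfies $r_t(-X)=-r_t(X)$.

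\begin{lemma}\label{lem:key}
Let $X,Y\in\slr$. If $\tr(X^{-1}Y)>-2$, then $\tr\left(r_t(X)^{-1}r_t(Y)\right)>-2$ for all $t\in[0,1]$.
\end{lemma}

\begin{proof}
Write $r_t(X)=\alpha L_t(X)$ and $r_t(Y)=\beta L_t(Y)$ with $\alpha,\beta>0$, so that $r_t(X)+r_t(Y)=L_t(\alpha X+\beta Y)$. Using \eqref{eq:det} at both ends, we get
\begin{equation}\label{eq:key}
\begin{aligned}
2+\tr\left(r_t(X)^{-1}r_t(Y)\right)&=\det L_t(\alpha X+\beta Y)\\
&\geq\det(\alpha X+\beta Y)\geq\alpha\beta\left(2+\tr(X^{-1}Y)\right),
\end{aligned}
\end{equation}
and the last term is positive.
\end{proof}

\subsection{Contraction onto the symmetric matrices}\label{sub:sym}
This subsection is needed only when $M$ has boundary. Every element of $\slr$ has the form
$$E(\theta,b)=\left(e^{i\theta}\sqrt{1+|b|^2},\,b\right),\qquad \theta\in\R,\ b\in\CC,$$
with $\theta$ determined modulo $2\pi$. This time we keep $b$ and shrink $\theta$.

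\begin{lemma}\label{lem:angle}
\
\begin{enumerate}[(i)]
\item If $|\theta-\theta'|\leq\pi$, the trace of $E(t\theta,b)^{-1}E(t\theta',b')$ does not decrease as $t$ goes from $1$ to $0$.
\item The trace of $E(0,b)^{-1}E(0,b')$ is at least $2$, with equality exactly when $b=b'$.
\item The subsets $\{\tr>-2\}$ and $\{\tr>2\}$ of $\slr$ are path-connected.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:det} with $\alpha=\beta=1$, the trace in (i) equals
$$2\sqrt{1+|b|^2}\sqrt{1+|b'|^2}\,\cos\left(t(\theta-\theta')\right)-2\re(\bar b\,b').$$
This gives (i), and (ii) is the Cauchy--Schwarz inequality for the vectors $(1,b)$ and $(1,b')$ of $\R\times\CC$. For (iii), write an element of either set as $E(\theta,b)$ with $|\theta|\leq\pi$. Since $E(0,0)=I$, part (i) joins it to $E(0,b)$ inside that set. By (ii), the possible values of $b$ form $\CC$ in the first case and $\CC\setminus\{0\}$ in the second.
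\end{proof}

\section{The components}\label{section:proof}

\subsection{Proof of Theorem \ref{thm:closed}}\label{sub:closed}
Fix $\epsilon=\pm1$. By Lemma \ref{lem:square}(iii), the solutions of \eqref{eq:closed} in $T^k$ form a torus of dimension $k-1$: the elements $A_1,\dots,A_{k-1}\in T$ are arbitrary and determine $A_k$. This set is non-empty and path-connected, so it is enough to join an arbitrary solution $(A_1,\dots,A_k)$ to it.

Put $X_0=I$ and $X_j=A_1^2\cdots A_j^2$, so that $X_k=\epsilon I$. For $t\in[0,1]$ let
$$K_j(t)=r_t(X_{j-1})^{-1}\,r_t(X_j),\qquad 1\leq j\leq k .$$
Then $K_j(1)=A_j^2$ and $K_j(0)\in\so$, and the product telescopes:
$$K_1(t)\cdots K_k(t)=r_t(I)^{-1}r_t(\epsilon I)=\epsilon I .$$
We choose a continuous square root $A_j(t)$ of $K_j(t)$, using Lemma \ref{lem:square}.
\begin{itemize}
\item If $A_j$ is not a half-turn, then $\tr K_j(t)>-2$ for all $t$ by Lemma \ref{lem:key}. We take $A_j(t)=\sqrt{K_j(t)}$.
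\item If $A_j$ is a half-turn, then $X_j=-X_{j-1}$, hence $K_j(t)=-I$ for all $t$. We take any path of half-turns with $A_j(1)=A_j$ and $A_j(0)\in T$.
\end{itemize}
Then $(A_1(t),\dots,A_k(t))$ is a path of solutions of \eqref{eq:closed}. It is the given solution at $t=1$, and it lies in $T^k$ at $t=0$. \qed

\subsection{Proof of Theorem \ref{thm:open}}\label{sub:open}
By Theorem \ref{thm:closed} we may assume $m\geq1$. Put $n=k+m\geq3$, fix $\epsilon$, and let $W_\epsilon$ be the space of solutions of \eqref{eq:open}. Write
$$(K_2,\dots,K_n)=(A_2^2,\dots,A_k^2,C_1,\dots,C_m),\qquad P=K_2\cdots K_n .$$
Let $\Y\subset\slr^{n-1}$ be defined by $\tr K_j>-2$ for $2\leq j\leq k$ and $\tr K_j>2$ for $j>k$. By Lemma \ref{lem:square}(ii), a point of $\Y$ together with an element $A_1\in G$ such that
$$A_1^2=\epsilon P^{-1}$$
determines, continuously, a point of $W_\epsilon$. We deform an arbitrary $\phi\in W_\epsilon$ so that $P$ becomes first a rotation and then the identity. Palesi's paths for a pair of pants \cite[Section 4]{palesi} pass through the same two stages.

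\medskip
{\it Step 1: making $P$ a rotation.}
The group $\pi_1(M)$ is free on all the generators but the last, so $W_\epsilon$ is an open subset of $G^{n-1}$. After a small deformation, no $A_j$ is a half-turn. Then $(K_2,\dots,K_n)\in\Y$ and $\epsilon\tr P=\tr A_1^2>-2$.

The set $\Y$ is path-connected by Lemma \ref{lem:angle}(iii). It contains a point where $\tr P=0$: as $n\geq3$, we can take $K_2=\dots=K_{n-1}$ positive and diagonal, with
$$K_2\cdots K_{n-1}=\begin{pmatrix}2&0\\0&1/2\end{pmatrix},\qquad K_n=\begin{pmatrix}-1&1\\-5&4\end{pmatrix}.$$
If $\epsilon\tr P\geq2$ at $\phi$, we follow a path in $\Y$ towards this point and stop the first time that $\tr P=0$. Along the way $\epsilon\tr P\geq0$, so setting $A_1=\sqrt{\epsilon P^{-1}}$ gives a path in $W_\epsilon$ starting at $\phi$. In every case we may thus assume $|\tr P|<2$. Conjugating the representation along a path in $\slr$, we obtain $P\in\so\setminus\{\pm I\}$, and then $A_1=\sqrt{\epsilon P^{-1}}\in T$.

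\medskip
{\it Step 2: shrinking the angles.}
Put $X_1=I$ and $X_j=K_2\cdots K_j$ for $2\leq j\leq n$. Write $X_j=E(\theta_j,b_j)$, choosing the angles successively so that $\theta_1=0$ and $|\theta_j-\theta_{j-1}|\leq\pi$. We have $b_1=b_n=0$. Let
$$K_j(t)=E(t\theta_{j-1},b_{j-1})^{-1}E(t\theta_j,b_j),\qquad 2\leq j\leq n .$$
As $t$ goes from $1$ to $0$, this path stays in $\Y$ by Lemma \ref{lem:angle}(i). The product $P(t)=E(t\theta_n,0)$ stays in $\so$. Taking for $A_1(t)$ the unique element of $T$ with square $\epsilon P(t)^{-1}$, we obtain a path in $W_\epsilon$. It ends at a representation of the form
\begin{equation}\label{eq:end}
K_j=E(0,b_{j-1})^{-1}E(0,b_j),\qquad b_1=b_n=0,\qquad A_1\in T,\quad A_1^2=\epsilon I .
\end{equation}

\medskip
{\it Step 3: the endpoints.}
In \eqref{eq:end} the element $A_1$ is determined by $\epsilon$. By Lemma \ref{lem:angle}(ii), these formulas define a point of $W_\epsilon$ exactly when $b_{j-1}\neq b_j$ for all $j>k$. Since $n\geq3$, each of these conditions removes a complex hyperplane from the space $\CC^{n-2}$ of parameters $(b_2,\dots,b_{n-1})$. The complement of finitely many complex hyperplanes is non-empty and path-connected, and hence so is $W_\epsilon$. \qed

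\subsection{Homotopy type}\label{sub:retract}
The only choice made in Section \ref{sub:closed} was that of the paths of half-turns. It can be made continuously in the representation. This gives an analogue of the retraction theorems of Pettet and Souto \cite{pettet-souto} for free abelian groups and of Bergeron \cite{bergeron} for nilpotent groups.

\begin{thm}\label{thm:retract}
If $M$ is closed and non-orientable of genus $k\geq1$, then $\Hom(\pi_1(M),T)$ is a strong deformation retract of $\Hom(\pi_1(M),G)$. In particular, each of the two components has the homotopy type of a torus of dimension $k-1$.
\end{thm}

\begin{proof}
For $X,A\in\slr$ and $t\in[0,1]$, let $K=r_t(X)^{-1}r_t(XA^2)$. The matrix $K+I$ depends smoothly on $(X,A,t)$ and vanishes when $\tr A=0$. Since $0$ is a regular value of the trace on $\slr$, we can write
$$K+I=(\tr A)\,V$$
for a unique continuous matrix-valued function $V$, which is odd in $A$. Inequality \eqref{eq:key} with $Y=XA^2$ reads $(\tr A)^2\det V\geq\alpha\beta(\tr A)^2$. So $\det V\geq\alpha\beta>0$ when $\tr A\neq0$, and everywhere by continuity. Hence
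$$B_t(X,A)=\pm\frac{V}{\sqrt{\det V}}\in G$$
is a continuous function of $(X,A,t)\in\slr\times G\times[0,1]$, equal to $\sqrt K$ when $A$ is not a half-turn. It satisfies
$$B_t(X,A)^2=K,\qquad B_1(X,A)=A,\qquad B_0(X,A)\in T,$$
and $B_t(X,A)=A$ when $X\in\so$ and $A\in T$. Indeed, these properties follow from Lemma \ref{lem:square}(ii) when $A$ is not a half-turn, and such elements are dense both in $G$ and in $T$. With $X_j=A_1^2\cdots A_j^2$ as in Section \ref{sub:closed}, the formula $A_j(t)=B_t(X_{j-1},A_j)$ defines the required retraction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bergeron} M. Bergeron, {\it The topology of nilpotent representations in reductive groups and their maximal compact subgroups}, Geom. Topol. {\bf 19} (2015), 1383--1407.

\bibitem{survey} D. Chasteen-Boyd, S. Maloni and S. Schlich, {\it Dynamics and geometry of character varieties for surface groups}, preprint (2026), arXiv:2607.06473.

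\bibitem{duran} J. L. Dur\'an Batalla, {\it Connected components of ${\rm Isom}(\mathbb{H}^3)$-representations of non-orientable surfaces}, Geom. Dedicata {\bf 216} (2022), article 25.

\bibitem{goldman} W. M. Goldman, {\it Topological components of spaces of representations}, Invent. Math. {\bf 93} (1988), 557--607.

\bibitem{ho-liu} N.-K. Ho and C.-C. M. Liu, {\it Connected components of spaces of surface group representations II}, Int. Math. Res. Not. (2005), no. 16, 959--979.

\bibitem{li} J. Li, {\it The space of surface group representations}, Manuscripta Math. {\bf 78} (1993), 223--243.

\bibitem{mess} G. Mess, {\it Lorentz spacetimes of constant curvature}, Geom. Dedicata {\bf 126} (2007), 3--45.

\bibitem{palesi} F. Palesi, {\it Connected components of spaces of representations of non-orientable surfaces}, Comm. Anal. Geom. {\bf 18} (2010), 195--217; arXiv:0909.2421.

\bibitem{palesi-pgl} F. Palesi, {\it Connected components of ${\rm PGL}(2,\R)$-representation spaces of non-orientable surfaces}, in: Geometry, Topology and Dynamics of Character Varieties, World Scientific, 2012.

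\bibitem{pettet-souto} A. Pettet and J. Souto, {\it Commuting tuples in reductive groups and their maximal compact subgroups}, Geom. Topol. {\bf 17} (2013), 2513--2593.

\bibitem{treloar} T. Treloar, {\it The symplectic geometry of polygons in the 3-sphere}, Canad. J. Math. {\bf 54} (2002), 30--54.

\end{thebibliography}

\end{document}
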